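\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dv}{div}
\newcommand{\nil}{\mathrm{Nil}_3}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\h}{\mathbb{H}^2}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bt}{\mathbf{t}}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thmintro}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Minimal annuli and graphs in the Heisenberg group]{Horizontal catenoids, complete minimal graphs and half-spaces in the Heisenberg group: short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
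We give a short proof of the theorem of Daniel and Hauswirth on the existence of horizontal catenoids in the Heisenberg group $\nil$. It uses neither harmonic maps nor a Weierstrass representation. We also prove directly the two results that they derived from this family. The fact that complete minimal multigraphs are entire follows from a pointwise curvature inequality and the second variation of length, without any half-space theorem. The vertical half-space theorem follows from a shortened form of a barrier argument of Alex.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this note is the global geometry of minimal surfaces in the Heisenberg group $\nil$ with its standard left-invariant metric. In \cite{dh}, Daniel and Hauswirth constructed a family of minimal annuli, deduced from it a half-space theorem, and used the latter to show that complete minimal multigraphs are entire. We prove these three theorems in full and independently of each other. No result of \cite{dh} is assumed. The coordinates are those of section \ref{preliminaries}, and surfaces are connected and have no boundary.

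The main theorem is the existence of the annuli.

\begin{thmintro}[see theorem \ref{catenoids}]
The space $\nil$ contains a one-parameter family $(\cC_a)_{a>0}$ of properly embedded minimal annuli such that, for every $a$:
\begin{itemize}
\item each vertical plane $\{x_2=\mathrm{const}\}$ cuts $\cC_a$ along a non-empty closed embedded convex curve,
\item the half-turns about the three coordinate axes preserve $\cC_a$, and $\cC_a$ encloses the $x_2$-axis,
\item $\cC_a$ has the conformal type of $\C\setminus\{0\}$,
\item no non-trivial one-parameter group of isometries preserves $\cC_a$.
\end{itemize}
\end{thmintro}

The only earlier proof we know is the original one. It builds harmonic maps from the solutions of an ODE, integrates the Weierstrass-type representation of \cite{gauss}, solves a period problem by estimates on singular integrals, and then studies the sections of the surface. Our parametrization is the one found in \cite{dh}, written in other variables (remark \ref{dictionary}); what is new is the proof. We take as variables $x_2$ and the angle of the normal to the section $\{x_2=\mathrm{const}\}$. No ODE then has to be solved, and minimality reduces to a first order identity (lemma \ref{meancurvature}) that is checked in one line. Convexity, embeddedness and properness can be read off from the parametrization. With the neck size $a$ as parameter, the period problem is settled by monotone convergence.

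Next we consider multigraphs, that is, surfaces transverse to the fibers of the Riemannian fibration $\pi:\nil\to\R^2$. A multigraph is an entire graph if $\pi$ maps it bijectively onto $\R^2$.

\begin{thmintro}[see theorem \ref{entire}]
Every complete minimal multigraph immersed in $\nil$ is an entire graph.
\end{thmintro}

The proof in \cite{dh} adapts an argument of Hauswirth, Rosenberg and Spruck \cite{hrs}, which is also the basis of the later extension by Manzano and Rodr\'\i guez \cite{mr}. It needs curvature estimates for stable surfaces, limits of translated pieces, a continuation process along a vertical plane, and a half-space theorem for surfaces with boundary. We use none of these. Let $g$ be the induced metric and $\nu$ the vertical component of the unit normal. Fern\'andez and Mira \cite{fm} observed that the surface is entire as soon as $\nu^2g$ is complete, and we prove this completeness directly. The idea of applying the second variation formula to a minimizing ray of such a conformal metric is taken from Fischer-Colbrie \cite{fc}, who worked in non-negative scalar curvature. In $\nil$ the scalar curvature is negative, and the new point is that the resulting error can be absorbed (lemmas \ref{curvature} and \ref{completeness}). The same proof gives the entire graph theorem of \cite{hrs} for constant mean curvature (CMC) $\frac12$ surfaces in $\h\times\R$.

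The last result is the vertical half-space theorem.

\begin{thmintro}[theorem \ref{halfspace}]
If a properly immersed minimal surface in $\nil$ lies on one side of a vertical plane $P$, then it is itself a vertical plane, parallel to $P$.
\end{thmintro}

The proof in \cite{dh} follows Hoffman and Meeks \cite{hm} and requires the limit of the annuli as the neck shrinks. Daniel, Meeks and Rosenberg \cite{dmr} gave a second proof, using least area annuli. The simplest proof we know is due to Alex \cite{alex}, who uses as barriers coordinate surfaces of revolution with a doubly exponential profile. We use barriers of the same kind, so our contribution to this theorem is only a shortening of his argument: lemma \ref{meancurvature} replaces the computation of the second fundamental form, and the maximum of a single function replaces the moving family of surfaces. We do not discuss the CMC $\frac12$ annuli in $\h\times\R$ that are also constructed in \cite{dh}.

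Section \ref{preliminaries} contains standard facts about $\nil$ and the mean curvature formula. Complete graphs are treated in section \ref{graphs}. We solve the period problem in section \ref{periodproblem}, construct the annuli in section \ref{annuli}, and prove the half-space theorem in section \ref{halfspaces}.

\section{Preliminaries} \label{preliminaries}

\subsection{The Heisenberg group}

The space $\nil$ is $\R^3$ with the metric
$$\rmd x_1^2+\rmd x_2^2+\Big(\rmd x_3+\frac12(x_2\rmd x_1-x_1\rmd x_2)\Big)^2
=\rmd x^2+\rmd y^2+(\rmd z-x\,\rmd y)^2,$$
where $x=x_1$, $y=x_2$ and $z=x_3+\frac12x_1x_2$. We work in the coordinates $(x,y,z)$. The two systems have the same axes, and in both of them the half-turn about an axis is the isometry that changes the signs of the other two coordinates. The fields
$$E_1=\partial_x,\quad E_2=\partial_y+x\partial_z,\quad E_3=\xi=\partial_z$$
are orthonormal. They are divergence free, since the volume form is $\rmd x\,\rmd y\,\rmd z$.

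The fibration is $\pi(x,y,z)=(x,y)$, and $\xi$ is a Killing field tangent to its fibers. Every isometry of $\nil$ induces an isometry of $\R^2$, every isometry of $\R^2$ arises in this way, and only the vertical translations induce the identity. The maps $(x,y,z)\mapsto(x,y+\varepsilon,z)$ are isometries.

A vertical plane is the preimage of a line by $\pi$, and two of them are parallel if the lines are. Vertical planes are minimal. On a plane $\{y=\mathrm{const}\}$ the induced metric is $\rmd x^2+\rmd z^2$.

\subsection{The angle function of a minimal surface}

Let $\Sigma$ be a minimal surface in $\nil$ with induced metric $g$, Gauss curvature $K$, unit normal $N$ and shape operator $S$. Let $\pm k$ be the principal curvatures, with $k\geqslant0$. We set $\nu=\langle N,\xi\rangle$ and $T=\xi-\nu N$, so that $|T|^2+\nu^2=1$.

In $\nil$ the plane $N^\perp$ has sectional curvature $\frac14-\nu^2$, the Ricci curvature in the direction $N$ is $\nu^2-\frac12$, and $\overline\nabla_V\xi=\frac12V\times\xi$ for every vector $V$ (see \cite{dan}). Hence
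\begin{equation} \label{structure}
K=\frac14-\nu^2-k^2,\quad
\Delta\nu=-\Big(2k^2+\nu^2-\frac12\Big)\nu,\quad
\nabla\nu=-ST+\frac12T\times N.
\end{equation}
These are, in order, the Gauss equation, the Jacobi equation for the normal component of the Killing field $\xi$, and the derivative of $\langle N,\xi\rangle$.

\subsection{Surfaces foliated by convex curves}

Throughout the paper we write
$$c=\cos\theta,\quad s=\sin\theta,\quad \bn=cE_1+sE_3,\quad \bt=-sE_1+cE_3.$$
The mean curvature $H$ with respect to a unit normal $N$ is defined so that $HN$ is the mean curvature vector. Thus $2H=-\dv N$ for any extension of $N$ as a unit vector field.

\begin{lemma} \label{meancurvature}
Let $X(\theta,v)=(x(\theta,v),v,z(\theta,v))$ be a smooth map into $\nil$ such that
$$X_\theta=\rho\,\bt,\quad X_v=E_2+p\,\bn+q\,\bt$$
for some functions $\rho>0$, $p$ and $q$. Set $W=\sqrt{1+p^2}$. Then $X$ is an immersion with unit normal $N=(\bn-pE_2)/W$, and its mean curvature is given by
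\begin{equation} \label{eqH}
2\rho W^3H=\rho\,p_v-q\,p_\theta-(1+p^2).
\end{equation}
\end{lemma}

\begin{proof}
The first assertion is clear, since $(\bn,E_2,\bt)$ is orthonormal. Near $\sigma=0$ the map $(\theta,v,\sigma)\mapsto(x+\sigma c,v,z+\sigma s)$ defines local coordinates, with $\partial_\sigma=\bn$. We extend any function $\phi(\theta,v)$ so that it does not depend on $\sigma$. On the surface we then have $\bn\phi=0$ and $\bt\phi=\phi_\theta/\rho$, so
$$E_1\phi=-\frac s\rho\phi_\theta,\quad E_3\phi=\frac c\rho\phi_\theta,\quad E_2\phi=\phi_v-\frac q\rho\phi_\theta.$$
We extend the components of $N$ in this way. Since the $E_i$ are divergence free,
\[
-2H=E_1\Big(\frac cW\Big)+E_3\Big(\frac sW\Big)-E_2\Big(\frac pW\Big)
=\frac1{\rho W}-\frac{\rho\,p_v-q\,p_\theta}{\rho W^3}.\qedhere
\]
\end{proof}

\section{Complete multigraphs} \label{graphs}

We orient multigraphs so that $\nu>0$.

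\begin{thm} \label{entire}
Let $\Sigma$ be a complete minimal multigraph immersed in $\nil$. Then the metric $\nu^2g$ is complete and $\Sigma$ is an entire graph.
\end{thm}

The next statement refers to Daniel's correspondence \cite{dan}. It associates to each simply connected CMC $\frac12$ surface in $\h\times\R$ a ``sister'' minimal surface in $\nil$ with the same $g$ and the same $\nu$, and conversely.

\begin{cor}[\cite{hrs}, \cite{dh}] \label{sisters}
Every complete CMC $\frac12$ multigraph in $\h\times\R$ is an entire graph. If one of two sister surfaces is an entire graph, then so is the other.
\end{cor}

The proofs rest on two lemmas. Identity \eqref{eqK} below is known in equivalent forms. It can be found in \cite[\S2.2]{manzano}, together with a bound for $|\nabla f|$ in terms of the dual spacelike surface in Minkowski space.

\begin{lemma} \label{curvature}
On a minimal multigraph in $\nil$, set $f=-\ln\nu$ and $\tilde g=\nu^2g$. Then the Gauss curvature $\tilde K$ of $\tilde g$ satisfies
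\begin{equation} \label{ineqK}
\tilde K\geqslant\frac12|\rmd f|_{\tilde g}^2-1.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{structure} and the formula for a conformal change of metric,
\begin{equation} \label{eqK}
\nu^2\tilde K=K-\Delta\ln\nu=K-\frac{\Delta\nu}\nu+|\nabla f|^2=k^2-\frac14+|\nabla f|^2.
\end{equation}
Since $|\nabla f|^2=\nu^2|\rmd f|^2_{\tilde g}$, we have to show that $\frac14-k^2\leqslant\frac12|\nabla f|^2+\nu^2$.

This is obvious where $k\geqslant\frac12$. Elsewhere set $\delta=\frac12-k\in(0,\frac12]$. As $|ST|=k|T|$, the last equation in \eqref{structure} gives $|\nabla\nu|\geqslant\delta|T|\geqslant\delta|T|^2$. Therefore
\[
\frac14-k^2\leqslant\delta=\delta|T|^2+\delta\nu^2\leqslant\nu|\nabla f|+\frac{\nu^2}2\leqslant\frac12|\nabla f|^2+\nu^2.\qedhere
\]
\end{proof}

\begin{lemma} \label{completeness}
Let $(\Sigma,\tilde g)$ be any Riemannian surface and let $f$ be a smooth function on $\Sigma$ satisfying \eqref{ineqK}. If $e^{2f}\tilde g$ is complete, then so is $\tilde g$.
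\end{lemma}

\begin{proof}
Suppose that $\tilde g$ is not complete. We begin with the usual construction of a shortest ray; distances and geodesics refer to $\tilde g$. Fix $o\in\Sigma$, and let $\ell\in(0,+\infty)$ be the supremum of the radii $r$ for which the closed ball $\bar B(o,r)$ is compact. The ball $\bar B(o,\ell)$ is not compact, since otherwise a slightly larger one would be. Every point at distance less than $\ell$ from $o$ is joined to $o$ by a minimizing geodesic. So, if all unit speed geodesics from $o$ were defined on $[0,\ell]$, they would fill a compact set containing $B(o,\ell)$, and hence $\bar B(o,\ell)$.

Thus one of these geodesics, $\gamma$, is not defined on $[0,\ell]$. A geodesic can be continued as long as it stays in a compact set, so $\gamma$ is defined on $[0,\ell)$ and lies in no compact set. It is minimizing: if we had $d(o,\gamma(t_0))=t_0-\eta$ with $\eta>0$, then $\gamma([t_0,\ell))$ would lie in the compact ball $\bar B(o,\ell-\eta)$.

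Set $F(t)=f(\gamma(\ell-t))$ for $t\in(0,\ell]$, and let $0<\varepsilon<\frac\ell2$. Let $\phi$ be a continuous piecewise smooth function on $[\frac\varepsilon2,\ell]$ vanishing at both ends. The second variation of length along $t\mapsto\gamma(\ell-t)$ gives $\int\tilde K\phi^2\leqslant\int\phi'^2$, so by \eqref{ineqK}
$$\int F'^2\phi^2\,\rmd t\leqslant2\int(\phi'^2+\phi^2)\,\rmd t.$$
We take $\phi=\sqrt t$ on $[\varepsilon,\frac\ell2]$, and $\phi$ affine on the two remaining intervals. With $L=\ln\frac\ell{2\varepsilon}$ we have $\int\phi'^2=2+\frac L4+1$ and $\int\phi^2\leqslant\frac{\ell^2}2$. It follows that
$$F(\varepsilon)-F\Big(\frac\ell2\Big)\leqslant\int_\varepsilon^{\ell/2}|F'|\,\rmd t
\leqslant\frac12\int_\varepsilon^{\ell/2}\Big(tF'^2+\frac1t\Big)\rmd t
\leqslant\frac34L+3+\frac{\ell^2}2.$$
Hence $e^{F(\varepsilon)}\leqslant C\varepsilon^{-3/4}$, with $C$ independent of $\varepsilon$. So the length $\int_0^\ell e^F\rmd t$ of $\gamma$ for the complete metric $e^{2f}\tilde g$ is finite. Then $\gamma$ lies in a compact set, a contradiction.
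\end{proof}

\begin{proof}[Proof of theorem \ref{entire}]
By the two lemmas, $\nu^2g$ is complete. We conclude as in \cite{fm}. For $V$ tangent to $\Sigma$ we have
\begin{equation} \label{projection}
|V|^2\geqslant|\rmd\pi(V)|^2=|V|^2-\langle V,T\rangle^2\geqslant\nu^2|V|^2.
\end{equation}
So the pullback to $\Sigma$ of the metric of $\R^2$ is complete. For this metric $\pi:\Sigma\to\R^2$ is a local isometry, hence a covering map, hence a diffeomorphism.
\end{proof}

\begin{proof}[Proof of corollary \ref{sisters}]
Let $\Sigma$ be a complete CMC $\frac12$ multigraph in $\h\times\R$. Theorem \ref{entire}, applied to the sister of its universal cover, shows that $\nu^2g$ is complete. Since \eqref{projection} also holds for the projection onto $\h$, the same covering argument shows that $\Sigma$ is entire. Finally, in either space an entire graph is complete by \eqref{projection}. Its sister is then a complete multigraph, and so it is entire.
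\end{proof}

\section{The period problem} \label{periodproblem}

Let $a>0$ and $\lambda>a^2-1$. The polynomial $1+\lambda u-a^2u^2$ is concave and is positive at $u=0$ and $u=1$, so it is positive on $[0,1]$. We can therefore define smooth, even, $\pi$-periodic functions of $\theta$ by
$$D=\sqrt{1+\lambda s^2-a^2s^4},\quad w=\frac{a^2s^2-\lambda}{1+D},\quad\mu=\frac{a^2+w^2}D>0.$$
We also define the odd function
$$B(\theta)=\int_0^\theta\frac{a^2s^2+w}{aD}\,\rmd\theta.$$

\begin{lemma}
We have $D=1-ws^2$ and
\begin{equation} \label{identities}
w'=\mu sc,\qquad aB'=\mu s^2+w,\qquad a^2+awB'=\mu.
\end{equation}
\end{lemma}

\begin{proof}
First, $ws^2=(1-D^2)/(1+D)=1-D$. Inserting $D=1-ws^2$ into the definition of $w$ gives $(a^2+w^2)s^2-2w=\lambda$. Differentiating, we get $Dw'=(a^2+w^2)sc$, which is the first identity. The second one follows from $D(\mu s^2+w)=a^2s^2+w$. Finally, $a^2+awB'=a^2+w^2+\mu ws^2=\mu(D+ws^2)=\mu$.
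\end{proof}

\begin{lemma} \label{period}
For each $a>0$ there is a unique $\lambda=\lambda(a)>a^2-1$ for which $B$ is $\pi$-periodic. It depends smoothly on $a$.
\end{lemma}

\begin{proof}
Since $B'$ is $\pi$-periodic, the condition is $B(\pi)=0$. For $0<\theta<\pi$ we have
$$aB'=\frac{1+a^2s^4}{s^2D}-\frac1{s^2},\qquad
\frac{\partial(aB')}{\partial\lambda}=-\frac{1+a^2s^4}{2D^3}<0.$$
So $B(\pi)$, which is smooth in $(a,\lambda)$, has negative derivative with respect to $\lambda$.

When $\lambda$ decreases to $a^2-1$, the function $D$ decreases to $|c|\sqrt{1+a^2s^2}$. Thus $aB'$ increases to a function that is equivalent to $\sqrt{1+a^2}/|c|$ near $\theta=\frac\pi2$, and $B(\pi)\to+\infty$ by monotone convergence. When $\lambda$ is large we have $w\leqslant(a^2-\lambda)/(1+\sqrt{1+\lambda})<-a^2$, so $B'<0$ and $B(\pi)<0$. Hence $B(\pi)$ vanishes for exactly one $\lambda$, which is smooth in $a$ by the implicit function theorem.
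\end{proof}

\section{Horizontal catenoids} \label{annuli}

We fix $a>0$ and take $\lambda=\lambda(a)$. We set $A=\frac va+B(\theta)$ and define a map $X=(x,y,z):(\R/2\pi\Z)\times\R\to\nil$ of the variables $(\theta,v)$ by
\begin{equation} \label{eqX}
\left\{\begin{array}{lll}
x&=&ac\cosh A-ws\sinh A,\\
y&=&v,\\
z&=&a(1-w)s\cosh A+(a^2+w)c\sinh A.
\end{array}\right.
\end{equation}

\begin{prop} \label{minimal}
The map $X$ is a minimal immersion, and
\begin{equation} \label{derivatives}
X_\theta=\frac\mu a\cosh A\;\bt,\qquad X_v=E_2+\sinh A\;\bn+\frac wa\cosh A\;\bt.
\end{equation}
\end{prop}

\begin{proof}
We have $X_v=x_vE_1+E_2+(z_v-x)E_3$, with
$$x_v=c\sinh A-\frac was\cosh A,\qquad z_v-x=s\sinh A+\frac wac\cosh A.$$
This is the formula for $X_v$. Next, $X_\theta=x_\theta E_1+z_\theta E_3$, with
\begin{align*}
x_\theta&=-s(a+wB')\cosh A+\big[c(aB'-w)-sw'\big]\sinh A,\\
z_\theta&=c(a+wB')\cosh A+a\big[c(aB'-w)-sw'\big]\cosh A\\
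&\quad+\big[s(aB'-w)+cw'-s(a^2+awB')\big]\sinh A.
\end{align*}
By \eqref{identities}, the square brackets vanish and $a+wB'=\mu/a$. This gives $X_\theta$.

So lemma \ref{meancurvature} applies, with $\rho=(a+wB')\cosh A>0$, $p=\sinh A$ and $q=\frac wa\cosh A$. We find
$$\rho\,p_v-q\,p_\theta=\Big(\frac{a+wB'}a-\frac{wB'}a\Big)\cosh^2A=1+p^2,$$
that is, $H=0$.
\end{proof}

\begin{defn}
The image $\cC_a$ of $X$ is the horizontal catenoid of neck size $a$.
\end{defn}

\begin{thm} \label{catenoids}
The surfaces $\cC_a$, $a>0$, form a smooth family of pairwise non-congruent minimal surfaces with the following properties.
\begin{itemize}
\item[1.] Each plane $\{x_2=\mathrm{const}\}$ cuts $\cC_a$ along a non-empty closed embedded strictly convex curve.
\item[2.] The surface $\cC_a$ is a properly embedded annulus.
\item[3.] The half-turns about the three coordinate axes preserve $\cC_a$, and the $x_2$-axis passes through the interior of each of the above curves.
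\item[4.] The conformal type of $\cC_a$ is that of $\C\setminus\{0\}$.
\item[5.] No non-trivial one-parameter group of isometries preserves $\cC_a$.
\end{itemize}
\end{thm}

\begin{proof}
The surfaces are minimal by proposition \ref{minimal}, and they depend smoothly on $a$ by lemma \ref{period}.
\begin{itemize}
\item[1.] The section by $\{y=v\}$ is the closed curve $\theta\mapsto(x,z)$, whose velocity is $\rho\,(-s,c)$ with $\rho>0$. For any $\theta_0$, the function $x\cos\theta_0+z\sin\theta_0$ has derivative $-\rho\sin(\theta-\theta_0)$ along this curve. So it attains its maximum on $\R/2\pi\Z$ at $\theta_0$ and nowhere else. Hence the curve is embedded and lies strictly on one side of each of its tangent lines, apart from the point of contact.

\item[2.] Since $y=v$, the immersion $X$ is proper, and it is injective by 1.

\item[3.] The function $w$ is even, $B$ is odd, and both are $\pi$-periodic. Thus
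$$X(\theta+\pi,v)=(-x,y,-z),\qquad X(-\theta,-v)=(x,-y,-z).$$
This gives two of the half-turns, and the third is their product. Each section is strictly convex and symmetric about the point $x=z=0$, so it surrounds this point.

\item[4.] Set
$$\zeta(\theta,v)=\frac{iv}a+\int_0^\theta\frac{a+iw}{aD}\,\rmd\theta.$$
Then $(a-iw)\,\rmd\zeta=\frac1a(\mu\,\rmd\theta+w\,\rmd v)+i\,\rmd v$. By \eqref{derivatives}, the induced metric is
$$\cosh^2A\,\Big(\frac{(\mu\,\rmd\theta+w\,\rmd v)^2}{a^2}+\rmd v^2\Big)=(a^2+w^2)\cosh^2A\,|\rmd\zeta|^2.$$
The function $\re\zeta$ depends only on $\theta$ and has a positive periodic derivative, so $\zeta:\R^2\to\C$ is a diffeomorphism. Moreover $\zeta(\theta+2\pi,v)=\zeta(\theta,v)+Z$ for a constant $Z$ with $\re Z>0$. Hence $\exp(2\pi i\zeta/Z)$ is a conformal diffeomorphism from $\cC_a$ onto $\C\setminus\{0\}$.

\item[5.] By the proof of 1, on each section $x$ is maximal at $\theta=0$ and minimal at $\theta=\pi$. Therefore
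$$\pi(\cC_a)=\Big\{(x,y)\in\R^2;\ |x|\leqslant a\cosh\frac ya\Big\}.$$
The distance between the two boundary curves of this region is $2a$, so the $\cC_a$ are pairwise non-congruent. This distance is attained only at the points $(\pm a,0)$. A one-parameter group of isometries preserving $\cC_a$ thus induces a group of direct Euclidean motions fixing these two points, that is, the trivial group. So it consists of vertical translations. It preserves the sections, which are compact, so it is trivial.\qedhere
\end{itemize}
\end{proof}

\begin{rem} \label{dictionary}
These are the annuli of Daniel and Hauswirth. In terms of the quantities $\alpha$, $\tilde\theta_\alpha$, $C$, $\varphi$ and $G$ of \cite[\S\S4--5]{dh}, the substitution
$$a=\frac C\alpha,\quad\lambda=\frac{\cos2\tilde\theta_\alpha}{\alpha^2},\quad\theta=-\varphi-\frac\pi2,\quad D=-\frac{\varphi'}\alpha,\quad w=\frac{G'}\alpha$$
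turns their parametrization into \eqref{eqX}, once $x_2$ is taken as the second variable.
\end{rem}

\section{The vertical half-space theorem} \label{halfspaces}

The barriers below are those of Alex \cite{alex}, with a different choice of constants.

\begin{lemma} \label{barrier}
Let $m\geqslant4$, $M\in\R$ and $r(y)=\exp(m(e^y-1)-M)$. Orient the surface $\{x^2+z^2=r(y)^2\}$ by the normal pointing into $\{x^2+z^2>r(y)^2\}$. Then $H>0$ wherever $y\geqslant0$ and $r(y)>1$.
\end{lemma}

\begin{proof}
Lemma \ref{meancurvature} applies to $X=(r(v)c,v,r(v)s)$, with $\rho=r$, $p=r'-rsc$ and $q=-rc^2$. Its normal is the required one, since $\langle N,\bn\rangle>0$. As $(\ln r)'=(\ln r)''=me^v$, formula \eqref{eqH} gives
$$2rW^3H=rr''-r'^2+sc\,rr'-c^4r^2-1=r^2\big(me^v(1+sc)-c^4\big)-1.$$
For $v\geqslant0$ this is at least $r^2-1$, because $1+sc\geqslant\frac12$.
\end{proof}

\begin{thm} \label{halfspace}
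If a properly immersed minimal surface $\Sigma$ in $\nil$ lies on one side of a vertical plane $P$, then it is itself a vertical plane, parallel to $P$.
\end{thm}

\begin{proof}
After an isometry, $P$ is parallel to $\{y=0\}$ and $\sup_\Sigma y=0$. If the supremum is attained, then $\Sigma$ is the plane $\{y=0\}$ by the strong maximum principle. Suppose that it is not attained, and set $R=\sqrt{x^2+z^2}$. By properness, $\Sigma$ misses the set $\{R\leqslant1,\,-\varepsilon\leqslant y\leqslant0\}$ for some $\varepsilon>0$. We translate $\Sigma$ by $\varepsilon$ in the $y$ direction. Then $\Sigma^+=\Sigma\cap\{y\geqslant0\}$ lies in $\{R>1,\,y<\varepsilon\}$ and has a point where $y>0$.

Choose $m\geqslant4$ so large that
$$\Phi=m(e^y-1)-\ln R$$
is positive at this point. The set $\Sigma^+\cap\{\Phi\geqslant0\}$ is compact by properness, and it does not meet $\{y=0\}$. So $\Phi$ attains its maximum $M$ on $\Sigma^+$ at a point $p_0$ where $y>0$ and $R>1$. The level set $\{\Phi=M\}$ is the surface of lemma \ref{barrier}. It touches $\Sigma$ at $p_0$, and near $p_0$ the minimal surface $\Sigma$ lies on the side $\{R\geqslant r(y)\}$ into which the normal points. Comparing second fundamental forms, the level set has $H\leqslant0$ at $p_0$. This contradicts lemma \ref{barrier}.
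\end{proof}

\end{document}
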